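\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EXA}[THM]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ii}{I_\infty}

\title{Competitive exclusion for strongly reinforced P\'olya urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a WARM, overlapping sets of colours are sampled at random, and the colours of the sampled set compete for a new ball with weights that grow as the power $\alpha>1$ of their counts. We determine which colours can survive together. Every set $I$ of colours has a critical exponent $\alpha_c(I)$, given by a geometric formula. Above it, some colour of $I$ dies out almost surely, whatever the sampling probabilities and the fitnesses of the colours. Below it, provided that $I$ meets every competing set, these parameters can be chosen so that $I$ is the set of survivors with positive probability. When the colours are the edges of a graph we compute all critical exponents. For equal firing rates we prove the whisker-forest law with the optimal threshold $4/3$, in place of the known bound $25$, and identify the limiting networks above this threshold on every finite graph. In particular, for $4/3<\alpha<4.40\ldots$ they are exactly the spanning star-forests.
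\end{abstract}

\tableofcontents

\section{Introduction}
Consider an urn from which a colour with $k$ balls is drawn with weight $k^\alpha$, each draw adding a ball of the drawn colour. For $\alpha=1$ this is P\'olya's urn, and every colour keeps a positive share. For $\alpha>1$, Rubin's exponential embedding \cite{Dav} shows that all colours but one are drawn only finitely often. This monopoly theorem is a starting point for the theory of strongly reinforced processes, see \cite{Pem07}.

If the colours compete in overlapping groups, several of them can survive, and the basic question is which ones. Van der Hofstad, Holmes, Kuznetsov and Ruszel \cite{HHKR} introduced such urns, called WARMs, to describe the networks that remain when synapses are strengthened by use. They located phase transitions in several symmetric examples. They also conjectured that for large $\alpha$ the stable networks on a graph are \emph{whisker-forests}, that is, forests with components of diameter at most three.

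Holmes and Kleptsyn \cite{HK} proved this conjecture. They showed that stable and critical equilibria are supported on forests when $\alpha>2$, and on whisker-forests when $\alpha>25$. Hirsch, Holmes and Kleptsyn \cite{HHK21,HHK23} studied infinite graphs. They showed that there are infinitely many phase transitions as $\alpha\downarrow1$: for example, longer and longer odd cycles appear on the triangular lattice.

These works give thresholds for particular examples and sufficient conditions on general graphs. Here we find the exact threshold for an arbitrary pattern of competition.

\subsection{The models}
Let $\mc A$ be a finite family of non-empty subsets of $[n]=\{1,\dots,n\}$ whose union is $[n]$. Repetitions are allowed. Fix $\alpha>1$, \emph{rates} $p_A>0$ with $\sum_{A\in\mc A}p_A=1$, and \emph{fitnesses} $\eta_i>0$. The urn starts with at least one ball of each colour. When the counts are $N=(N^i)_{i\in[n]}$, we sample $A\in\mc A$ with probability $p_A$, independently of the past, and add a ball of colour $i\in A$ with probability
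\[
\frac{\eta_i(N^i)^\alpha}{\sum_{j\in A}\eta_j(N^j)^\alpha}.
\]
The model of \cite{HHKR} is the case $\eta\equiv1$. General fitnesses amount to giving each ball of colour $i$ the mass $\eta_i^{1/\alpha}$.

We index time by the total number $t$ of balls, and write $X_t=N_t/t$. The set of \emph{survivors} is
\[
\Ii=\{i:N^i_t\to\infty\}.
\]
Almost surely $\Ii$ is a \emph{transversal}, meaning that it meets every $A\in\mc A$. For a transversal $I$, the \emph{reduced WARM} on $I$ has the sets $A\cap I$, with the same rates and fitnesses.

Our answer is expressed through the following quantity. It measures how well vectors attached to the colours can be made to cancel within every competing set.

\begin{DEF}[Critical exponent]\label{def:rho}
For non-empty $I\subset[n]$, let $\rho(I)\in[0,1]$ be the least $r\ge0$ for which there are vectors $(u_i)_{i\in I}$ in a Euclidean space, not all zero, such that
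\begin{equation}\label{eq:rho}
\Big|\sum_{i\in A\cap I}u_i\Big|\le r\sum_{i\in A\cap I}|u_i|\qquad\text{for every }A\in\mc A.
\end{equation}
The \emph{critical exponent} of $I$ is
\[
\alpha_c(I)=\frac1{1-\rho(I)^2}\in[1,\infty].
\]
\end{DEF}
The least value exists by compactness, since we may take $u_i\in\R^{|I|}$ with $\sum_i|u_i|^2=1$. The definition resembles those of vector discrepancy \cite{Mat} and vector colouring \cite{KMS}, but here the lengths of the vectors are free. For fixed $r$, the constraints \eqref{eq:rho} are convex in the Gram matrix (see Section \ref{sec:main-proof}), so $\rho(I)$ can be found by bisection and convex programming.

\subsection{Examples}
\begin{EXA}[A single urn]
If $\mc A=\{[n]\}$ and $|I|\ge2$, then two opposite vectors give $\alpha_c(I)=1$.
\end{EXA}

\begin{EXA}[All sets of size $m$]\label{exa:m}
Let $\mc A$ consist of all $m$-element subsets of $[n]$, where $2\le m<n$. The vertices of a regular simplex centred at the origin give $\rho([n])^2\le\frac{n-m}{m(n-1)}$, that is,
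\[
\alpha_c([n])\le\frac{m(n-1)}{n(m-1)}.
\]
Below this value the uniform vector is linearly stable for equal rates and $\eta\equiv1$, by \cite[Corollary 1.19]{HHKR}. Theorems \ref{thm:limit} and \ref{thm:main} below therefore show that equality holds.
\end{EXA}

\begin{EXA}[WARM graphs]
Let $G=(V,E)$ be a finite simple graph without isolated vertices. The colours are the edges. Each vertex $v$ contributes the set of its incident edges, sampled with \emph{firing rate} $p_v$. The transversals are the spanning subgraphs without isolated vertices. We call the WARM on $G$ \emph{homogeneous} if $p_v=1/|V|$ and $\eta\equiv1$. This is the neural network model of \cite{HHKR}.
\end{EXA}

\begin{EXA}[Stars and whiskers]
A \emph{star} is a tree of diameter one or two. For $r,s\ge1$, the \emph{$(r,s)$-whisker} consists of a central edge whose two endpoints, the \emph{hubs}, carry $r$ and $s$ leaves. Every tree of diameter three has this form.
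\end{EXA}

\subsection{Linearly stable equilibria}
For $x\in(0,\infty)^n$ put $S_A(x)=\sum_{i\in A}\eta_ix_i^\alpha$. As in \cite{HHKR}, the mean drift $F$ and its Lyapunov function $L$ are
\begin{equation}\label{eq:FL}
F_i(x)=-x_i+\sum_{A\ni i}p_A\frac{\eta_ix_i^\alpha}{S_A(x)},\qquad
L(x)=-\sum_ix_i+\frac1\alpha\sum_Ap_A\log S_A(x),
\end{equation}
and $F_i=x_i\,\partial_iL$. A \emph{positive equilibrium} is a zero of $F$ in $(0,\infty)^n$. It is \emph{linearly stable} if all eigenvalues of the Jacobian $DF$ have negative real part. It is \emph{weakly stable} if none has positive real part, that is, if it is stable or critical in the terminology of \cite{HHKR}.

\begin{THM}[Survival and stability]\label{thm:limit}
For every WARM with $\alpha>1$ the following hold.
\begin{itemize}
\item[(i)] Almost surely $X_t$ converges to a vector $X$ with support $\Ii$, and $(X^i)_{i\in\Ii}$ is a weakly stable positive equilibrium of the reduced WARM on $\Ii$.
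\item[(ii)] Let $I$ be a transversal. If the function $L$ of the reduced WARM has a local maximum in $(0,\infty)^I$, then $\P(\Ii=I)>0$.
\end{itemize}
\end{THM}
This is a tool from the theory of stochastic approximation \cite{Pem90,Tad}, and we claim no novelty for it. For related statements about WARMs see \cite{HHKR,HHK23}. We give a proof in Appendix \ref{sec:app}, because we need to allow fitnesses and degenerate equilibria.

\subsection{Main results}
Our first result holds for every family $\mc A$.

\begin{THM}[Competitive exclusion]\label{thm:main}
Let $I\subset[n]$ be non-empty.
\begin{itemize}
\item[(i)] If $\alpha>\alpha_c(I)$, then $\P(I\subset\Ii)=0$ for all rates and fitnesses.
\item[(ii)] If $1<\alpha<\alpha_c(I)$ and $I$ is a transversal, then $\P(\Ii=I)>0$ for some rates and fitnesses.
\end{itemize}
In (ii) one can take $\eta\equiv1$ if the collection $\{A\cap I:A\in\mc A\}$ is invariant under a transitive group of permutations of $I$.
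\end{THM}

When $\alpha$ is not too close to $1$, the criterion becomes combinatorial. Call $I$ \emph{peelable} if for every non-empty $J\subset I$ some $A\in\mc A$ contains exactly one element of $J$. In the language of coding theory \cite{Di}, $I$ contains no non-empty stopping set.

\begin{THM}[Monopoly for overlapping urns]\label{thm:peel}
Suppose that each colour belongs to at most $d$ members of $\mc A$.
\begin{itemize}
\item[(i)] If $\alpha>2d/(d+1)$, then $\Ii$ is almost surely peelable. For no $d\ge2$ can this constant be lowered.
\item[(ii)] If $I$ is a peelable transversal and $\alpha>1$, then $\P(\Ii=I)>0$ for $\eta\equiv1$ and suitable rates.
\end{itemize}
\end{THM}
For $d=1$, part (i) is Rubin's theorem for power weights. Since $2d/(d+1)<2$, the possible sets of survivors for $\alpha\ge2$ are exactly the peelable transversals, whatever the family $\mc A$.

On a graph we have $d=2$, and the peelable sets are the forests. So only forests survive when $\alpha>4/3$. In this setting we can locate every transition.

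\begin{THM}[Graphs with arbitrary firing rates]\label{thm:graph}
Let $H$ be a spanning subgraph of $G$ without isolated vertices. Then $\alpha_c(H)$ is the minimum, over the components $K$ of $H$, of
\[
\alpha_c(K)=\begin{cases}
\infty&\text{if $K$ is a tree},\\
\cos^{-2}\big(\frac{\pi}{2\ell}\big)&\text{if $K$ has exactly one cycle, and its length $\ell$ is odd},\\
1&\text{otherwise.}
\end{cases}
\]
If $1<\alpha<\alpha_c(H)$, then $\P(\Ii=H)>0$ for $\eta\equiv1$ and suitable firing rates.
\end{THM}
The number $\cos^{-2}(\pi/2\ell)$ appears in \cite[Proposition 1.20]{HHKR} as the stability threshold of the uniform vector on the homogeneous $\ell$-cycle. Theorem \ref{thm:graph} says that no choice of rates, fitnesses or surrounding graph can keep the cycle alive beyond that value. The obstruction to even cycles was known, see \cite{HK,HHK23}.

We now turn to the homogeneous model. For $r\ge1$ and $q\in(0,1)$ let
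\[
\varphi_r(q)=\Big(\frac{rq}{1-q}\Big)^{1/\alpha}\Big(1+\frac{1-q}r\Big).
\]
Let $\alpha(r,s)$ be the infimum of those $\alpha>1$ for which there are $q,q'\in(0,1)$ with
\begin{equation}\label{eq:system}
\max\{\varphi_r(q),\varphi_s(q')\}\le q+q'.
\end{equation}
Taking $q=q'=9/10$ shows that $\alpha(r,s)<\infty$. Let $\alpha_*=4.40\ldots$ be the unique solution in $(1,\infty)$ of $(2-2/\alpha)^{\alpha-1}=\alpha$.

\begin{THM}[Sharp whisker-forest law]\label{thm:whisker}
Consider the homogeneous WARM on any finite graph $G$, with $\alpha>4/3$.
\begin{itemize}
\item[(i)] Almost surely each component of $\Ii$ is a star or an $(r,s)$-whisker with $\alpha(r,s)\le\alpha$.
\item[(ii)] Every spanning forest whose components are stars or $(r,s)$-whiskers with $\alpha(r,s)<\alpha$ equals $\Ii$ with positive probability.
\item[(iii)] On a component that is an $(r,s)$-whisker, the limit $|V|X$ is a deterministic vector depending only on $r$, $s$ and $\alpha$.
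\end{itemize}
Moreover $\min_{r,s}\alpha(r,s)=\alpha(1,1)=\alpha_*$. Hence for $4/3<\alpha<\alpha_*$ the possible values of $\Ii$ are exactly the spanning star-forests.
\end{THM}
The constant $4/3$ is optimal. Indeed, for $\alpha<4/3$ the uniform vector on the homogeneous triangle is linearly stable (Example \ref{exa:m}), so the whole triangle survives with positive probability. The equilibria on stars are listed in \cite[Theorem 3.3]{HHKR}. The symmetric equilibria of $(r,r)$-whiskers, and with them the number $\alpha_*$, were found in \cite[Section 3.4]{HHKR}.

Finally we determine how fast the components can grow as $\alpha\downarrow1$. Let $D(\alpha)$ be the supremum, over all finite graphs, of the diameters of components that occur with positive probability in the homogeneous WARM.

\begin{THM}[Diameter near $\alpha=1$]\label{thm:diam}
For $1<\alpha\le4/3$,
\[
\frac{\pi}{4\sqrt{\alpha-1}}-\frac32\le D(\alpha)\le\frac{18}{\sqrt{\alpha-1}}.
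\]
\end{THM}
Each impossibility statement above is proved by ruling out weakly stable equilibria. So it also applies to the supports of the stable and critical equilibria studied in \cite{HHKR,HK}.

\subsection{Overview of the paper}
Section \ref{sec:general} contains the proofs of Theorems \ref{thm:main} and \ref{thm:peel}. The main idea is to write the Hessian of $L$ as a sum of one term for each competing set. Vector-valued test functions bound these terms separately, with no knowledge of the equilibrium, and convex duality shows that the bound is sharp. Section \ref{sec:special} treats graphs, and Section \ref{sec:discussion} records what remains open.

\section{Proofs of general results}\label{sec:general}
Throughout we write
\[
\beta=1-1/\alpha,
\]
so that $\alpha>\alpha_c(I)$ means $\beta>\rho(I)^2$. Multiplying all rates by a constant multiplies the equilibria and the local maxima of $L$ by that constant, and does not affect stability. In Sections \ref{sec:general} and \ref{sec:special} we therefore drop the normalisation $\sum_Ap_A=1$.

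\subsection{The stability form}
Given a positive equilibrium $x$, put
\[
c_i=\eta_ix_i^\alpha,\qquad S_A=\sum_{i\in A}c_i,\qquad q_{A,i}=\frac{c_i}{S_A},\qquad g_A=\frac{p_A}{S_A},\qquad y_i=\sum_{A\ni i}g_A.
\]
The equation $F(x)=0$ reads $x_i=\sum_{A\ni i}p_Aq_{A,i}=c_iy_i$. Define
\begin{equation}\label{eq:Q}
Q(f)=\sum_Ap_A\Big(\sum_{i\in A}q_{A,i}f_i\Big)^2-\beta\sum_ix_if_i^2,\qquad f\in\R^n.
\end{equation}

\begin{LEM}[Stability criterion]\label{lem:Q}
The equilibrium $x$ is weakly stable if and only if $Q\ge0$. It is linearly stable if and only if $Q$ is positive definite, and it is then a local maximum of $L$.
\end{LEM}
\begin{proof}
Let $h_i=x_if_i$. The second derivative of $\log S_A$ in the direction $h$ is
\[
\alpha(\alpha-1)\sum_{i\in A}q_{A,i}f_i^2-\alpha^2\Big(\sum_{i\in A}q_{A,i}f_i\Big)^2.
\]
Multiplying by $p_A/\alpha$ and summing gives $\nabla^2L(x)[h,h]=-\alpha Q(f)$. At an equilibrium $DF=\operatorname{diag}(x)\nabla^2L$. This matrix is self-adjoint for the inner product $\sum_ih_ih'_i/x_i$, and its quadratic form in that inner product is $\nabla^2L$.
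\end{proof}

We use two other expressions for $Q$. First, the substitution $u_i=c_if_i$ gives
\begin{equation}\label{eq:Qu}
Q=\sum_Ag_A\bigg[\frac1{S_A}\Big(\sum_{i\in A}u_i\Big)^2-\beta\sum_{i\in A}\frac{u_i^2}{c_i}\bigg].
\end{equation}
Second, let $R$ be the $\mc A\times[n]$ matrix with entries
\begin{equation}\label{eq:R}
R_{A,i}=\frac{\sqrt{p_A}\,q_{A,i}}{\sqrt{x_i}}=\sqrt{\frac{g_A}{y_i}\cdot\frac{c_i}{S_A}}\quad\text{for }i\in A,\qquad R_{A,i}=0\quad\text{for }i\notin A.
\end{equation}
With $h_i=\sqrt{x_i}f_i$ we have $Q=|Rh|^2-\beta|h|^2$. Thus $x$ is weakly stable if and only if all eigenvalues of $R^{\mathrm T}R$ are at least $\beta$, and linearly stable if and only if they exceed $\beta$.

The variables $c$ and $g$ can be prescribed freely. Given any positive $(c_i)$ and $(g_A)$, define $S_A$ and $y_i$ as above, and set
\begin{equation}\label{eq:inverse}
p_A=g_AS_A,\qquad x_i=c_iy_i,\qquad\eta_i=c_ix_i^{-\alpha}.
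\end{equation}
Then $x$ is a positive equilibrium for these rates and fitnesses, with the prescribed $c$ and $g$. The choice $c_i=y_i^{-1/\beta}$ gives $\eta\equiv1$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main-proof}
\begin{proof}[Proof of (i)]
Let $\beta>\rho^2$, where $\rho=\rho(I)$. By Theorem \ref{thm:limit}(i), it suffices to show that the reduced WARM on a transversal $I'\supset I$ has no weakly stable positive equilibrium. We may assume that $I'=[n]$.

Take vectors $(u_i)_{i\in I}$ satisfying \eqref{eq:rho} with $r=\rho$, and let $u_i=0$ for $i\notin I$. At any positive equilibrium, the Cauchy--Schwarz inequality gives
\[
\Big|\sum_{i\in A}u_i\Big|^2\le\rho^2\Big(\sum_{i\in A}|u_i|\Big)^2\le\rho^2S_A\sum_{i\in A}\frac{|u_i|^2}{c_i}.
\]
Evaluate \eqref{eq:Qu} on each Cartesian coordinate of $(u_i)$ and add the results. The total is at most
\[
(\rho^2-\beta)\sum_Ag_A\sum_{i\in A}\frac{|u_i|^2}{c_i}<0.
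\]
So $Q$ takes a negative value.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\beta<\rho(I)^2$. By Theorem \ref{thm:limit}(ii) and Lemma \ref{lem:Q}, it suffices to produce a linearly stable positive equilibrium of the reduced WARM. So assume that $I=[n]$. We may merge repeated sets, since their total rate can afterwards be divided among the copies. By \eqref{eq:inverse}, we need positive $c$ and $g$ for which \eqref{eq:Qu} is positive definite.

Let $\mc M$ be the compact convex set of positive semidefinite $n\times n$ matrices of trace one. For $\varepsilon\ge0$ and $M\in\mc M$ put
\[
\Phi_A(M)=\sum_{i,j\in A}M_{ij}-\beta\Big(\sum_{i\in A}\sqrt{M_{ii}+\varepsilon}\Big)^2.
\]
Each $\Phi_A$ is convex, because the function $(\sum_i\sqrt{m_i})^2=\sum_{i,j}\sqrt{m_im_j}$ is concave.

Every $M\in\mc M$ is the Gram matrix of vectors that are not all zero. Since $\sqrt\beta<\rho(I)$, these vectors violate \eqref{eq:rho} with $r=\sqrt\beta$ for some $A$. Thus $\max_A\Phi_A>0$ on $\mc M$ when $\varepsilon=0$. By compactness the same holds for some $\varepsilon>0$, which we fix. The minimax theorem now gives a probability vector $(w_A)$ such that
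\[
\Phi:=\sum_Aw_A\Phi_A\quad\text{has a positive minimum on }\mc M.
\]
After a small perturbation, all $w_A$ are positive.

Let $M^*$ minimise $\Phi$ on $\mc M$, and set
\[
c_i=\sqrt{M^*_{ii}+\varepsilon},\qquad S_A=\sum_{i\in A}c_i,\qquad g_A=w_AS_A.
\]
The affine function tangent to $\Phi$ at $M^*$ is
\[
T(M)=\sum_Aw_A\bigg[\sum_{i,j\in A}M_{ij}-\beta S_A\sum_{i\in A}\frac{M_{ii}+\varepsilon}{c_i}\bigg].
\]
The first-order condition at the minimum says that $T(M)\ge T(M^*)=\Phi(M^*)>0$ for all $M\in\mc M$. For a unit vector $u\in\R^n$, the value of \eqref{eq:Qu} is at least $T(uu^{\mathrm T})$. So \eqref{eq:Qu} is positive definite.

Suppose finally that a transitive group preserves $\mc A$. The minimum of $\Phi$ is a concave and invariant function of $w$, so we may replace $w$ by its average over the group. Then $\Phi$ is convex and invariant, so we may also average $M^*$. Now $c_i$ and $y_i$ do not depend on $i$. By \eqref{eq:inverse} neither does $\eta_i$, and a constant fitness defines the same process as $\eta\equiv1$.
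\end{proof}

\subsection{Proof of Theorem \ref{thm:peel}}
\begin{proof}[Proof of (i)]
Let $J$ be a non-empty set that meets no $A\in\mc A$ in exactly one element. By Theorem \ref{thm:main}(i), it is enough to show that $\rho(J)^2\le(d-1)/(2d)$, since then $\alpha_c(J)\le2d/(d+1)$.

For each $A$ with $k=|A\cap J|\ge2$, take unit vectors $(w_{A,i})_{i\in A\cap J}$ with pairwise inner products $-1/(k-1)$. Use mutually orthogonal spaces for different $A$. Let $d_i\le d$ be the number of sets containing $i$, and put
\[
u_i=\sum_{A\ni i}w_{A,i}+\sqrt{d-d_i}\;b_i,\qquad i\in J,
\]
where the $b_i$ are orthonormal and orthogonal to all the previous vectors. Then $|u_i|^2=d$, and $\langle u_i,u_j\rangle\le-1/(k-1)$ for distinct $i,j\in A\cap J$. Therefore
\[
\Big|\sum_{i\in A\cap J}u_i\Big|^2\le k(d-1)=\frac{d-1}{kd}\Big(\sum_{i\in A\cap J}|u_i|\Big)^2,
\]
and $k\ge2$ gives the required bound.

For sharpness take Example \ref{exa:m} with $m=2$ and $n=d+1$. There $[n]$ is not peelable, and it survives with positive probability when $\alpha<2d/(d+1)$.
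\end{proof}

\begin{proof}[Proof of (ii)]
As before, assume that $I=[n]$. Apply the definition of a peelable set repeatedly, removing one colour at a time. This labels the colours so that there are $A_1,\dots,A_n\in\mc A$ with $\max A_k=k$.

Let $g_{A_k}=\varepsilon^k$, let $g_A=\varepsilon^{n+1}$ for all other sets, and let $c_i=y_i^{-1/\beta}$. Then \eqref{eq:inverse} gives an equilibrium with $\eta\equiv1$. As $\varepsilon\downarrow0$ we have $y_k\sim\varepsilon^k$, $c_k\sim\varepsilon^{-k/\beta}$ and $S_{A_k}\sim c_k$. By \eqref{eq:R}, the rows $A_1,\dots,A_n$ of $R$ converge to the identity matrix. The other rows can only increase $|Rh|$, so the equilibrium is linearly stable for small $\varepsilon$.
\end{proof}

\section{Special cases}\label{sec:special}
In this section the colours are edges, and we index the competing sets by vertices. The function $L$ and the form $Q$ of a reduced WARM are sums over its components, so the components can be studied separately.

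\subsection{Graphs with arbitrary firing rates}
\begin{proof}[Proof of Theorem \ref{thm:graph}]
It is immediate from Definition \ref{def:rho} that $\rho(H)$ is the minimum of $\rho(K)$ over the components $K$.

Suppose that $K$ is a tree. Any non-empty set of its edges has a vertex of degree one, so $\rho(K)=1$. The proof of Theorem \ref{thm:peel}(ii) gives a linearly stable equilibrium with $\eta\equiv1$.

Suppose that $K$ has an even cycle or more than one cycle. Then there are real numbers $u_e$, not all zero, whose sum at each vertex is zero. In the first case take alternating signs on the cycle. In the second case $K$ has more edges than vertices. So $\rho(K)=0$.

It remains to consider a component with a single cycle $C=(e_1,\dots,e_\ell)$, where $\ell$ is odd. The complex number $\omega=\exp(\mathrm i\pi(1-1/\ell))$ satisfies $\omega^\ell=1$ and $|1+\omega|=2\sin(\pi/2\ell)$. Taking $u_{e_j}=\omega^j$, and $u_e=0$ off the cycle, gives $\rho(K)\le\sin(\pi/2\ell)$.

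Conversely, let $\beta<\sin^2(\pi/2\ell)$. Use \eqref{eq:inverse} with $g_v=\varepsilon^{-\operatorname{dist}(v,C)}$ and $c_e=y_e^{-1/\beta}$, where the distance is measured in $K$. On the cycle $y_e=2$. If $v$ has distance $k\ge1$ from $C$ and $e(v)$ is its edge towards $C$, then as $\varepsilon\downarrow0$
\[
y_{e(v)}\sim g_v,\qquad c_{e(v)}\sim\varepsilon^{k/\beta},\qquad S_v\sim c_{e(v)}.
\]
By \eqref{eq:R}, $R_{v,e}$ tends to $1/2$ for the incidences within $C$, to $1$ when $e=e(v)$, and to $0$ otherwise. So $R^{\mathrm T}R$ converges to the direct sum of an identity matrix and the circulant matrix with non-zero entries $\frac14,\frac12,\frac14$. The eigenvalues of the latter are $\cos^2(\pi j/\ell)$, and the least of them is $\sin^2(\pi/2\ell)>\beta$. The equilibrium is therefore linearly stable for small $\varepsilon$.

The proof of Theorem \ref{thm:main}(i) now forces $\beta\le\rho(K)^2$, and hence $\rho(K)=\sin(\pi/2\ell)$. The last assertion of the theorem follows by applying Theorem \ref{thm:limit}(ii) to the equilibria just constructed.
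\end{proof}

\subsection{Homogeneous trees}
From now on $\eta\equiv1$ and $p_v=1$, so equilibria are on the scale $|V|X$. At a positive equilibrium,
\begin{equation}\label{eq:hom}
q_{v,e}=\frac{x_e^\alpha}{S_v},\qquad x_e=q_{v,e}+q_{w,e}\quad\text{for }e=vw,\qquad R_{v,e}=\frac{q_{v,e}}{\sqrt{x_e}}.
\end{equation}
We call $q_{v,e}$ the \emph{share} of $e$ at $v$. An incident pair $(v,e)$ is a \emph{twig} if $v$ has degree at least two and all its edges other than $e$ lead to leaves.

\begin{LEM}[Twigs]\label{lem:twig}
Let $\alpha\ge4/3$ and let $(v,e)$ be a twig. Then $q_{v,e}^2<\beta x_e$ at every positive equilibrium.
\end{LEM}
\begin{proof}
Write $q=q_{v,e}$, and let $q_j$ be the shares at $v$ of its other edges. These edges have weights $1+q_j$, so
\[
(1-q)S_v=\sum_j(1+q_j)^\alpha\ge1+\alpha(1-q).
\]
Since $x_e^\alpha=qS_v$, this gives
\begin{equation}\label{eq:twig}
x_e^\alpha\ge q\Big(\frac1{1-q}+\alpha\Big).
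\end{equation}
The function $q^{5/3}(1-q)$ is largest at $q=5/8$, where it is less than $3/16$. Hence $1/(1-q)>\frac{16}3q^{5/3}$. Also $\alpha\ge\frac43q^{5/3}$. Therefore
\[
x_e^\alpha>\tfrac{20}3q^{8/3}\ge\tfrac{20}3q^{2\alpha}.
\]
Finally $\beta^{-\alpha}$ decreases in $\alpha$, so $\beta^{-\alpha}\le4^{4/3}<20/3$. Thus $x_e^\alpha>(q^2/\beta)^\alpha$.
\end{proof}

\begin{LEM}[No trees of diameter four or more]\label{lem:tree}
If $\alpha\ge4/3$, then a tree of diameter at least four has no weakly stable positive equilibrium.
\end{LEM}
\begin{proof}
Suppose that it has one. The matrices $RR^{\mathrm T}$ and $R^{\mathrm T}R$ have the same non-zero eigenvalues, and a tree has one more vertex than edges. So $RR^{\mathrm T}$ has only one eigenvalue below $\beta$, counted with multiplicity.

For a twig $(v,e)$ define a function $\psi$ on the vertices as follows. Let $\psi_v=1$, let $\psi_w=-q_{v,vw}$ for each leaf $w$ with $vw\ne e$ an edge, and let $\psi=0$ elsewhere. By \eqref{eq:hom}, $R^{\mathrm T}\psi$ vanishes except at $e$. Lemma \ref{lem:twig} gives
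\[
|R^{\mathrm T}\psi|^2=q_{v,e}^2/x_e<\beta\le\beta|\psi|^2.
\]
Let $v_0,\dots,v_m$ be a longest path, so that $m\ge4$. Then $(v_1,v_1v_2)$ and $(v_{m-1},v_{m-1}v_{m-2})$ are twigs. Their two functions have disjoint supports, and so do their images under $R^{\mathrm T}$. They span a plane on which $|R^{\mathrm T}\psi|^2<\beta|\psi|^2$ for all $\psi\ne0$. By the min-max principle $RR^{\mathrm T}$ has two eigenvalues below $\beta$, a contradiction.
\end{proof}

\subsection{Whisker graphs}
Consider a positive equilibrium on the $(r,s)$-whisker. In this subsection $x$ denotes the weight of the central edge, and $q,q'$ are its shares at the hubs with $r$ and $s$ leaves. Thus $x=q+q'$. If $q_1,\dots,q_r$ are the other shares at the first hub, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
x^\alpha=\frac q{1-q}\sum_{j=1}^r(1+q_j)^\alpha\ge\varphi_r(q)^\alpha,
\end{equation}
with equality when the $q_j$ are equal. The same holds at the second hub. So every positive equilibrium gives a solution of \eqref{eq:system}.

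\begin{LEM}[The whisker inequalities]\label{lem:system}
If $(q,q')$ solves \eqref{eq:system}, then $\alpha\ge\alpha_*>4$ and
\[
\min\{q,q'\}>\frac1{\alpha-1},\qquad rq>1-q,\qquad sq'>1-q'.
\]
For every $\alpha>\alpha(r,s)$, \eqref{eq:system} has a solution with strict inequality. Moreover $\alpha(1,1)=\alpha_*$.
\end{LEM}
\begin{proof}
By symmetry assume that $q\ge q'$, and write $x=q+q'$. With $\tau=(rq/(1-q))^{1/\alpha}$, the inequality $\varphi_r(q)\le2q$ becomes
\begin{equation}\label{eq:tau}
r+1\le\tau^{\alpha-1}(2-\tau).
\end{equation}
The right side is largest at $\tau=2\beta$, where it equals $m(\alpha)=\frac2\alpha(2\beta)^{\alpha-1}$. The function
\[
\log m(\alpha)=\alpha\log2+(\alpha-1)\log(\alpha-1)-\alpha\log\alpha
\]
is strictly convex. Also $m(1+)=2$, $m(4)=27/16$ and $m(\infty)=\infty$. So $m(\alpha)=2$ has a unique solution in $(1,\infty)$, namely $\alpha_*$. We have $\alpha_*>4$, and \eqref{eq:tau} forces $\alpha\ge\alpha_*$. When $r=s=1$ and $\alpha=\alpha_*$, the choice $\tau=2\beta$ and $q'=q$ solves \eqref{eq:system}. Hence $\alpha(1,1)=\alpha_*$.

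Inequality \eqref{eq:tau} also forces $\tau>1$, that is, $rq>1-q$. It then gives $\tau^\alpha>r+1$, and so $q>1/2$. By Bernoulli's inequality,
\[
x^\alpha\ge\varphi_r(q)^\alpha\ge\tau^\alpha+\alpha q>4>(4/3)^4>\beta^{-\alpha}.
\]
Thus $q'>x-1>1/\beta-1=1/(\alpha-1)$.

Suppose that $\sigma=(1-q')/s$ satisfies $\sigma\ge q'$. The function $(1+\sigma)^\alpha/\sigma$ increases for $\sigma\ge1/(\alpha-1)$, so
\[
\varphi_s(q')^\alpha=q'\,\frac{(1+\sigma)^\alpha}{\sigma}\ge(1+q')^\alpha>x^\alpha.
\]
This contradicts \eqref{eq:system}. Hence $sq'>1-q'$.

It follows that, for a fixed solution $(q,q')$, both $\varphi_r(q)$ and $\varphi_s(q')$ decrease strictly as $\alpha$ increases. This gives the strict solution for $\alpha>\alpha(r,s)$.
\end{proof}

We need one more test function. Let $B$ be a non-empty set of leaf edges at the first hub, all of the same weight $z$. Let $f=1$ on $B$, let $f=-b$ on the central edge, where $b=q^{-1}\sum_{j\in B}q_j$, and let $f=0$ elsewhere. The first hub contributes nothing to \eqref{eq:Q}, and
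\[
Q(f)=|B|(1-\beta z)+b^2(q'^2-\beta x).
\]
The last term is negative by Lemma \ref{lem:twig}. Consequently
\begin{equation}\label{eq:leaf}
Q(f)\ge0\quad\Longrightarrow\quad\beta z<1.
\end{equation}
The same holds at the second hub.

\begin{LEM}[Existence]\label{lem:exist}
If $\alpha>\alpha(r,s)$, then the function $L$ of the $(r,s)$-whisker has a positive local maximum.
\end{LEM}
\begin{proof}
Let $(q_0,q_0')$ solve \eqref{eq:system} strictly. Choose $x_0$ with
\[
\max\{\varphi_r(q_0),\varphi_s(q_0')\}<x_0<q_0+q_0',
\]
and put $z_0=1+(1-q_0)/r$ and $z_0'=1+(1-q_0')/s$.

Let $\Sigma$ be the space of vectors with a common weight $z$ on the first $r$ leaf edges, a weight $x$ on the central edge, and a common weight $z'$ on the other $s$ leaf edges. Consider the box
\[
1\le z\le z_0,\qquad x_0\le x\le2,\qquad1\le z'\le z_0'
\]
in $\Sigma$. In this box the shares of the central edge lie in $(q_0,1)$ and $(q_0',1)$. So the central coordinate of $F$ is positive when $x=x_0$ and negative when $x=2$. The coordinates of the first $r$ leaf edges are positive when $z=1$ and negative when $z=z_0$, and similarly for $z'$.

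Since $\partial_eL=F_e/x_e$, the maximum of $L$ on the box is attained at an interior point $x^*$. By symmetry $\nabla L\in\Sigma$ at all positive points of $\Sigma$, so $x^*$ is an equilibrium. At $x^*$ we have $Q\ge0$ on $\Sigma$. Applying \eqref{eq:leaf} to all the leaf edges of a hub gives $\beta z<1$ and $\beta z'<1$.

The orthogonal complement $\Sigma^\perp$ consists of the vectors that vanish on the central edge and sum to zero on each group of leaf edges. It is preserved by coordinatewise multiplication by $x^*$. On it $Q(f)=\sum_e(1-\beta x^*_e)f_e^2$, which is positive definite. So $\nabla^2L$ is negative definite on $\Sigma^\perp$ throughout a neighbourhood of $x^*$. For $a\in\Sigma$ near $x^*$ and small $h\in\Sigma^\perp$, we conclude that $L(a+h)\le L(a)\le L(x^*)$.
\end{proof}

\begin{LEM}[Uniqueness]\label{lem:unique}
The $(r,s)$-whisker has at most one weakly stable positive equilibrium.
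\end{LEM}
\begin{proof}
Consider such an equilibrium. By \eqref{eq:leaf} with $|B|=1$, every leaf edge has share $q_j<1/(\alpha-1)$ at its hub $v$. This share solves $(1+q_j)^\alpha/q_j=S_v$, and the left side is strictly decreasing in that range. So the leaf edges at each hub have equal weights, and \eqref{eq:jensen} gives $x=\varphi_r(q)=\varphi_s(q')$.

We claim that $q,q'>1/2$. Suppose for instance that $q'\le1/2$. Evaluating $Q$ at the indicator of the central edge gives
\[
k(q)+k(q')\le0,\qquad\text{where }k(q)=q(\alpha-1-\alpha q).
\]
The function $k$ is concave, and since $\alpha>4$ it exceeds $1/2$ at both $1/(\alpha-1)$ and $1/2$. By Lemma \ref{lem:system}, $k(q')>1/2$. Hence $k(q)<-1/2$, which forces $\alpha(1-q)<1/2$. Now \eqref{eq:twig} gives
\[
(3/2)^\alpha>x^\alpha>3\alpha q>3\alpha-3/2.
\]
The outer inequality fails at $\alpha=4$ and at $\alpha=6$, and by convexity it fails in between. So $\alpha>6$ and $x^\alpha>\e^2$, whence $q'>x-1>2/\alpha$. But for $\alpha>6$ the function $k$ exceeds $1$ at both $2/\alpha$ and $1/2$. Thus $k(q')>1$, while $k(q)>-1$. This contradiction proves the claim.

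So $q$ lies in the interval $J_r=\{q\in(1/2,1):(1-q)/r<1/(\alpha-1)\}$, and $q'\in J_s$. Write $a=1/\alpha$. On $J_r$ we have $1/(r+1-q)<a/(1-q)$, and so
\begin{align*}
(\log\varphi_r)'&=\frac aq+\frac a{1-q}-\frac1{r+1-q}>\frac aq,\\
(\log\varphi_r)''&=-\frac a{q^2}+\frac a{(1-q)^2}-\frac1{(r+1-q)^2}>-\frac a{q^2}+\frac{a(1-a)}{(1-q)^2}.
\end{align*}
Therefore $\varphi_r''/\varphi_r>a(1-a)\big((1-q)^{-2}-q^{-2}\big)>0$. Thus $\varphi_r$ is increasing and strictly convex on $J_r$. Taking inverses on $J_r$ and $J_s$, the function
\[
\theta(\xi)=\varphi_r^{-1}(\xi)+\varphi_s^{-1}(\xi)-\xi
\]
is strictly concave on the interval where it is defined, and $\theta(x)=0$.

Now give the central edge weight $\xi$, and give the leaf edges the weights $1+(1-\varphi_r^{-1}(\xi))/r$ and $1+(1-\varphi_s^{-1}(\xi))/s$. Along this curve the leaf coordinates of $F$ vanish and the central coordinate is $\theta(\xi)$. So the derivative of $L$ along the curve is $\theta(\xi)/\xi$, and weak stability gives $\theta'(x)\le0$. A strictly concave function has at most one zero with non-positive derivative. This determines $x$, and with it the equilibrium.
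\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whisker}]
By Theorem \ref{thm:peel} with $d=2$, $\Ii$ is almost surely a forest. By Theorem \ref{thm:limit}(i), $|V|X$ is a weakly stable positive equilibrium on each component. Lemma \ref{lem:tree} and \eqref{eq:jensen} give (i), and Lemma \ref{lem:unique} gives (iii).

On a star,
\[
L(x)=\sum_e(\log x_e-x_e)+\frac1\alpha\log\sum_ex_e^\alpha\le\sum_e\Big(\log x_e-\frac{x_e}2\Big),
\]
so $L$ attains its maximum at a positive vector. Together with Lemma \ref{lem:exist} and Theorem \ref{thm:limit}(ii), this gives (ii). The assertion about $\alpha_*$ is contained in Lemma \ref{lem:system}.
\end{proof}

\subsection{Long paths}
\begin{proof}[Proof of Theorem \ref{thm:diam}]
Consider a weakly stable positive equilibrium on any graph. Evaluating $Q$ at the indicator of $e=vw$ gives $\beta x_e\le q_{v,e}^2+q_{w,e}^2\le x_e^2$. So $\beta\le x_e\le2$, and
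\[
1/S_v\le y_e=x_e^{1-\alpha}\le\beta^{1-\alpha}<\e.
\]
Since $\alpha\le4/3$, we also have $y_e/c_e=x_e^{1-2\alpha}\ge2^{-5/3}$. Thus \eqref{eq:Qu} implies, for every real vector $u$,
\[
2^{-5/3}\beta\sum_eu_e^2\le\e^2\sum_v\Big(\sum_{e\ni v}u_e\Big)^2.
\]
Let $e_1,\dots,e_m$ be a self-avoiding path. Take $u_{e_j}=(-1)^j\sin(\pi j/(m+1))$, and $u=0$ off the path. The sum over $v$ then equals $4\sin^2(\pi/(2m+2))\sum_eu_e^2$. It follows that
\[
m+1\le\frac{2^{5/6}\e\pi}{\sqrt\beta}<\frac{18}{\sqrt{\alpha-1}},
\]
which proves the upper bound.

For the lower bound, take $g$ and $c$ constant on a cycle of odd length $\ell$. As in the proof of Theorem \ref{thm:graph}, this homogeneous equilibrium is linearly stable when $\alpha<1+\tan^2(\pi/2\ell)$. In particular this holds when $\ell\le\pi/(2\sqrt{\alpha-1})$. Take the largest such odd $\ell\ge3$, for which the diameter is $(\ell-1)/2$. If there is no such $\ell$, the claimed bound is negative.
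\end{proof}

\section{Discussion and open problems}\label{sec:discussion}
\paragraph{The thresholds.} We have not decided what happens exactly at the thresholds, where the Hessian alone is not enough. Three questions remain.
\begin{itemize}
\item[(i)] Which sets $I$ can survive at $\alpha=\alpha_c(I)$?
\item[(ii)] For $\alpha<2$ and a general family $\mc A$, Theorem \ref{thm:main}(ii) uses unequal fitnesses. We showed that they are not needed for graphs, for peelable sets or for transitive families. What is the range of coexistence in the remaining cases when $\eta\equiv1$?
\item[(iii)] Does $\sqrt{\alpha-1}\,D(\alpha)$ converge as $\alpha\downarrow1$?
\end{itemize}

\paragraph{More general models.} All our results concern finitely many colours and fixed rates. It is proposed in \cite{HHKR} to let each signal travel through several neurons. The rates then depend on the current counts, and the Jacobian acquires further terms that need not be symmetric. It would be interesting to know what replaces $\rho$ in that setting.

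\appendix
\section{Proof of Theorem \ref{thm:limit}}\label{sec:app}
Let $(\mc F_t)$ be the natural filtration, and let $\pi(x)=F(x)+x$ be the law of the next colour when the proportions are $x$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

\begin{LEM}[Survivors grow linearly]\label{lem:linear}
Almost surely $\liminf_tX_t^i>0$ for every $i\in\Ii$.
\end{LEM}
\begin{proof}
Let $G_s$ be the event that $\sum_{j\in A}N_s^j\ge p_As/2$ for all $A$. By the law of large numbers, almost surely $G_s$ holds for all large $s$. On $G_s$ we have $\pi_i(X_s)\le C(N_s^i/s)^\alpha$.

Let $E_T=\{i\in\Ii\}\cap\bigcap_{s\ge T}G_s$. On $E_T$, for $t\ge T$,
\[
\sum_{s\ge t}\mathbf 1_{G_s}\frac{N_{s+1}^i-N_s^i}{(N_s^i)^\alpha}=\sum_{k\ge N_t^i}k^{-\alpha}\ge\frac{(N_t^i)^{1-\alpha}}{\alpha-1}.
\]
Given $\mc F_t$, the left side has expectation at most $Ct^{1-\alpha}$. Markov's inequality gives $\P(E_T\mid\mc F_t)\le C(X_t^i)^{\alpha-1}$. By L\'evy's zero-one law, this conditional probability tends to $1$ almost surely on $E_T$.
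\end{proof}

\paragraph{Reduction to $I=[n]$.} Fix a transversal $I$, a time $T$ and the state at that time. Restrict the law of the future to the event that only colours of $I$ are chosen after $T$. With respect to the law of the reduced WARM, this measure has density
\[
\prod_{s\ge T}\frac{S_{A_s\cap I}(N_s)}{S_{A_s}(N_s)},
\]
where $A_s$ is the set sampled in state $N_s$ and the counts outside $I$ are frozen. The factors are positive, and by the law of large numbers they are almost surely $1-O(s^{-\alpha})$. So the density is almost surely positive, and the two measures have the same null sets.

There are only countably many choices of $I$, $T$ and the state. It therefore suffices to prove (i) on the event $\{\Ii=[n]\}$, and to prove (ii) for $I=[n]$.

\paragraph{Convergence and local maxima.} We use the \L ojasiewicz inequality in the manner of \cite{AMA,Tad}. Write
\[
X_{t+1}-X_t=\frac{F(X_t)+\xi_{t+1}}{t+1},\qquad r_t=\sum_{s\ge t}\frac{\xi_{s+1}}{s+1},\qquad z_t=t^{-1/3},
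\]
where the $\xi_t$ are bounded martingale differences. Doob's inequality on the blocks $[2^kT,2^{k+1}T]$ gives
\begin{equation}\label{eq:noise}
\P\big(|r_t|\le z_t\text{ for all }t\ge T\bigm|\mc F_T\big)\ge1-CT^{-1/3}.
\end{equation}
In particular, almost surely $|r_t|\le z_t$ for all large $t$. The sequence $Y_t=X_t+r_t$ satisfies $Y_{t+1}-Y_t=F(X_t)/(t+1)$.

Fix a compact set $K\subset(0,\infty)^n$. Suppose that $t$ is large, $Y_t\in K$ and $|r_t|\le z_t$. Then $F(X_t)=\operatorname{diag}(Y_t)\nabla L(Y_t)+O(z_t)$, so
\[
L(Y_{t+1})-L(Y_t)\ge\frac{\kappa|\nabla L(Y_t)|^2-Cz_t^2}t,\qquad|Y_{t+1}-Y_t|\le C\,\frac{|\nabla L(Y_t)|+z_t}t.
\]
Put $V_t=(Y_t,z_t)$ and $\Lambda(x,z)=L(x)-Mz^2$. Since $z_t^2-z_{t+1}^2\ge\kappa z_t^2/t$, for a large constant $M=M(K)$ we obtain
\begin{equation}\label{eq:ascent}
\Lambda(V_{t+1})-\Lambda(V_t)\ge\kappa\,|\nabla\Lambda(V_t)|\,|V_{t+1}-V_t|>0.
\end{equation}

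Let $x^*$ be an interior point of $K$, and let $v=(x^*,0)$. As $\Lambda$ is real analytic, the \L ojasiewicz inequality \cite{Loj} gives $\vartheta\in(0,1)$ and a small ball $B$ around $v$ on which $|\nabla\Lambda|\ge\kappa|\Lambda-\Lambda(v)|^\vartheta$. Write $a_t=\Lambda(v)-\Lambda(V_t)$. If $V_t\in B$ and $a_{t+1}\ge0$, then \eqref{eq:ascent} and concavity give
\[
a_t^{1-\vartheta}-a_{t+1}^{1-\vartheta}\ge(1-\vartheta)a_t^{-\vartheta}(a_t-a_{t+1})\ge\kappa|V_{t+1}-V_t|.
\]
Summing this bound gives the following trapping property. Suppose that $T$ is large, that $V_T$ is close enough to $v$, that $|r_t|\le z_t$ for all $t\ge T$, and that $a_{t+1}\ge0$ whenever $t\ge T$ and $V_t\in B$. Then $V_t$ stays in $B$ after time $T$, and its path has finite length.

On $\{\Ii=[n]\}$, Lemma \ref{lem:linear} shows that $Y_t$ eventually stays in a compact subset of $(0,\infty)^n$. Choose $K$ containing this set in its interior, and let $x^*$ be an accumulation point. By \eqref{eq:ascent}, $\Lambda(V_t)$ eventually increases to $\Lambda(v)$. The trapping property applies, and $X_t\to x^*$. The limit is an equilibrium because $\sum_tF(X_t)/(t+1)$ converges.

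Now let $x^*$ be a local maximum of $L$. It is an equilibrium, so its coordinates sum to one. Choose $B$ so small that $\Lambda\le\Lambda(v)$ on the ball of twice the radius. Every finite sequence of colours has positive probability, so with positive probability $|X_T-x^*|\le C/T$. For large $T$, \eqref{eq:noise} and the trapping property then show that $V_t$ stays in $B$ forever with positive probability. On this event all colours survive. This proves (ii).

\paragraph{Unstable equilibria.} The set of positive equilibria that are not weakly stable is covered by countably many of the neighbourhoods in the next lemma, so the lemma completes the proof of (i). It is a local form of Pemantle's theorem \cite{Pem90}. The idea of comparing two coupled trajectories is used in \cite{Jin}.

\begin{LEM}
A positive equilibrium $x^*$ that is not weakly stable has a neighbourhood $U$ such that $\P(X_t\in U\text{ for all large }t)=0$.
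\end{LEM}
\begin{proof}
Use the inner product $\sum_ih_ih_i'/x_i^*$, for which $J=D\pi(x^*)$ is self-adjoint. Its largest eigenvalue $\mu$ exceeds $1$. Let $P$ be the orthogonal projection onto the corresponding eigenspace. Choose $\gamma>0$ so that $\nu=\mu-\gamma$ exceeds $1$ and all the other eigenvalues.

Put $Z(h)=2|Ph|-|h|$. If $Z(h)>0$, then $\sigma=|Ph|/|h|$ lies in $(1/2,1]$, and
\begin{equation}\label{eq:cone}
\langle\nabla Z(h),Jh\rangle\ge\mu Z(h)+\gamma(1-\sigma^2)|h|=\nu Z(h)+\gamma\sigma(2-\sigma)|h|\ge\nu Z(h)+\tfrac34\gamma|h|.
\end{equation}
On $\{Z>0\}$ we have $|\nabla Z|\le3$, and the Hessian of $1/Z$ is $O(Z^{-3})$. Let $U$ be a ball around $x^*$, with closure in $(0,\infty)^n$, on which $\|D\pi-J\|\le\gamma/12$.

Run two copies $N,N'$ of the urn with the same total number of balls, coupling their colours maximally at each step. Let $H_t=N_t-N_t'$ and $Z_t=Z(H_t)$. While both proportions are in $U$, the increment of $H_t$ is bounded, and it is non-zero with probability at most $C|H_t|/t$. Its mean differs from $JH_t/t$ by at most $\gamma|H_t|/(12t)$. If also $Z_t\ge b$, for a large constant $b$, then Taylor's formula and \eqref{eq:cone} give
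\[
\E\Big[\frac1{Z_{t+1}}\Bigm|\mc F_t\Big]\le\frac1{Z_t}-\frac{\nu Z_t+\gamma|H_t|/2}{tZ_t^2}+\frac{C|H_t|}{tZ_t^3}\le\Big(1-\frac\nu t\Big)\frac1{Z_t}.
\]
Stop when $Z_t<b$ or one of the two proportions is outside $U$. Since $(1+1/t)^\nu(1-\nu/t)\le1$, the stopped process $t^\nu/Z_t$ is a non-negative supermartingale. As $Z_t\le Ct$ and $\nu>1$, the stopping time is almost surely finite. If initially $Z\ge2b$, the probability of stopping with $Z_t<b$ is at most $1/2$. So one of the two copies has probability at least $1/4$ of being outside $U$ at some time.

Since $\sum_i\pi_i=1$, every eigenvector for $\mu$ has coordinate sum zero. Rounding a large multiple of one gives an integer vector $h$ with coordinate sum zero and $Z(h)\ge2b$. Write $h=h^+-h^-$ for its positive and negative parts. By the previous paragraph, for every state $N$ the urn started from one of $N+h^+$ and $N+h^-$ visits the complement of $U$ with probability at least $1/4$.

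If the proportions of $N$ lie in $U$, each of these two states is reached from $N$ with probability at least a constant $\kappa>0$. Hence for all $t\ge T$,
\[
\P(X_s\in U\text{ for all }s\ge T\mid\mc F_t)\le1-\kappa/4.
\]
By L\'evy's zero-one law this event has probability zero, for every $T$.
\end{proof}

\end{document}
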